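\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Pb}{\mathbb{P}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\re}{\mathrm{e}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\TV}{\mathrm{TV}}

\begin{document}

\title{The signature length problem for continuous semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tail of the signature of a reduced rectifiable path records its length. The stochastic counterpart was known only for Brownian motion, as an upper limit, with a constant located between $(d-1)/2$ and $d^2$. We prove a tail formula for every continuous semimartingale and show that the upper limit is a limit. It equals the integral of a Lyapunov exponent against the quadratic covariation. The Brownian constant is asymptotic to $d\log d/\pi$ in the projective norm and to $d/2$ in the Hilbert--Schmidt norm. For a scalar semimartingale augmented by a clock the exponent vanishes, and we obtain an explicit formula for the quadratic variation at a logarithmically smaller scale. The proofs pass between the It\^o and Stratonovich forms of the signature by means of the Hoffman exponential.
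\end{abstract}

\section{Introduction}\label{sec:intro}
Let $X$ be a continuous semimartingale with values in a $d$-dimensional normed space $V$. Its signature on $[0,T]$ is the sequence of multiple Stratonovich integrals
\begin{equation*}
S_n=\int_{0<t_1<\cdots<t_n<T}\circ\,\rd X_{t_1}\otimes\cdots\otimes\circ\,\rd X_{t_n}\in V^{\otimes n}.
\end{equation*}
These are the coefficients in the Taylor expansion of any flowmap driven by $X$. For a smooth path of unit speed, Hambly and Lyons~\cite{HL} showed that $(n!\,\|S_n\|)^{1/n}$ converges to the length, in suitable tensor norms. The length problem for semimartingales asks what replaces this formula. Boedihardjo and Geng~\cite{BG} proved that for standard Brownian motion, almost surely,
\begin{equation*}
\limsup_{n\to\infty}\bigl((n/2)!\,\|S_n\|\bigr)^{2/n}=\kappa_d\,T,
\end{equation*}
where $\kappa_d$ is deterministic and, in the Euclidean projective norm, lies between $(d-1)/2$ and $d^2$. To our knowledge the existence of the limit, the order of growth of $\kappa_d$, and the case of general semimartingales have remained open. In this paper we:
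\begin{enumerate}
\item Prove for every continuous semimartingale that, along the non-zero levels,
\begin{equation*}
\bigl((n/2)!\,\|S_n\|\bigr)^{2/n}\to\int_0^T\kappa\bigl(\rd[X]_t\bigr),
\end{equation*}
where $\kappa$ is a continuous homogeneous function of the covariance which vanishes exactly in rank at most one (Theorem~\ref{thm:tail});
\item Show that $\kappa_d\sim d\log d/\pi$ in the Euclidean projective norm, so that neither earlier bound has the correct order, and that $\kappa_d\sim d/2$ in the Hilbert--Schmidt norm (Theorem~\ref{thm:constant});
\item Prove for scalar $X$ that the signature of $(X,[X])$ satisfies
\begin{equation*}
n\log n\,\|S_n\|^{2/n}\to4\re\,[X]_T,
\end{equation*}
and that so does that of $(X,t)$ when the volatility is bounded (Theorem~\ref{thm:scalar}).
\end{enumerate}
We do not obtain a closed form for $\kappa_d$ at fixed $d\geqslant2$.

The main obstacle is cancellation between the signatures of consecutive time intervals. We overcome it with the change of basis used by Ebrahimi-Fard, Malham, Patras and Wiese~\cite{EMPW} to construct the exponential Lie series. Once letters for the quadratic covariations are adjoined, the It\^o and Stratonovich expansions of a flowmap are related by the Hoffman exponential~\cite{H}. On the Stratonovich side the signature is the exponential of a Lie series, which controls its inverse and links its levels. On the It\^o side it is a Wiener chaos expansion, and words free of the new letters keep their coefficients. We show that inserting a suitable short word between two tensor series prevents cancellation. The change of basis then shows that a very short piece of Brownian path does the same job.

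The signature goes back to Chen~\cite{Chen}, and its factorial decay for rough paths is due to Lyons~\cite{L}. For the length problem for rectifiable paths see Chang, Lyons and Ni~\cite{CLN} and the recent preprint of Medwed~\cite{M}. For pure rough paths see Boedihardjo, Geng and Souris~\cite{BGS} and Li and Gao~\cite{LG}. We borrow the use of the shuffle product to compare levels from~\cite{CLN}, and the use of subadditivity and hyperbolic development from~\cite{HL,BG}. Our Proposition~\ref{prop:uniform} is an infinite dimensional analogue of Furstenberg's theorem~\cite{F} that, under irreducibility, every vector grows at the top Lyapunov rate. The logarithm in the third result is of the kind found by Derrida and Hilhorst~\cite{DH} for weakly coupled random matrix products.

In Section~\ref{sec:signature} we set out the two forms of the signature and reduce the problem to a growth rate. Section~\ref{sec:lyapunov} rules out cancellation, and Section~\ref{sec:tail} contains the tail formula. We compute the Brownian constant in high dimension in Section~\ref{sec:constant} and treat scalar semimartingales in Section~\ref{sec:scalar}. Section~\ref{sec:conclu} has some concluding remarks.

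\section{It\^o and Stratonovich signatures}\label{sec:signature}
We write tensor products by juxtaposition.

\begin{definition}[Admissible norms]
Norms on the spaces $V^{\otimes n}$, extending the norm of $V$, are admissible if: (1) $\|FG\|=\|F\|\,\|G\|$ for homogeneous $F$ and $G$; (2) they are invariant under permutations of the factors; and (3) applying a linear map $M\colon V\to V$ to one factor is an operation of norm at most $\|M\|$.
\end{definition}

The projective and injective norms are admissible, as are the Hilbert--Schmidt norms when $V$ is Euclidean. We fix an admissible family. By (1) and (3), contracting one factor with a functional $\xi$ is an operation of norm at most $\|\xi\|$. Taking coordinates, we see that any two admissible families agree up to a factor $C^n$ on level $n$.

Let $\cA$ be the Banach algebra of tensor series $F=\sum F_n$ with $\|F\|\coloneqq\sum\|F_n\|<\infty$, and put $\delta_\lambda F\coloneqq\sum\lambda^nF_n$. We write $S(X)_{s,t}$ for the signature of $X$ on $[s,t]$. Then $S(X)_{s,t}S(X)_{t,u}=S(X)_{s,u}$ and $S(\lambda X)=\delta_\lambda S(X)$.

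Let $J_w$ and $I_w$ denote multiple Stratonovich and It\^o integrals. The identity $J_w=I_{\exp_{\mathrm H}(w)}$ of~\cite{EMPW} replaces adjacent pairs of letters by half their covariation, in all possible ways. We regard $[X]$ as a process in $V^{\otimes2}$. Summed over words, the identity reads
\begin{equation}\label{eq:ito}
S(X)_{0,t}=\sum_{k\geqslant0}\int_{0<t_1<\cdots<t_k<t}\rd Z_{t_1}\cdots\rd Z_{t_k},
\qquad Z\coloneqq X+\tfrac12[X],
\end{equation}
with It\^o integrals. Equivalently $\rd S=S\,\rd Z$.

The $J_w$ satisfy the shuffle relations. Hence $S^{-1}$ is the signed reversal of $S$, and $S_jS_k$ is a sum of $\binom{j+k}{j}$ permutations of $S_{j+k}$. Thus every signature satisfies
\begin{equation}\label{eq:shuffle}
\|S^{-1}\|=\|S\|
\qquad\text{and}\qquad
\|S_j\|\,\|S_k\|\leqslant\binom{j+k}{j}\|S_{j+k}\|.
\end{equation}

\begin{definition}[Growth increment]
For non-zero $F\in\cA$ and a signature $G\in\cA$ we set $g(F,G)\coloneqq\log\bigl(\|FG\|/\|F\|\bigr)$.
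\end{definition}

From \eqref{eq:shuffle} we have $\|F\|\leqslant\|FG\|\,\|G\|$. So for signatures $G$ and $G'$,
\begin{equation}\label{eq:g}
|g(F,G)|\leqslant\log\|G\|,\qquad
|g(F,G)-g(F,G')|\leqslant\|G-G'\|\max\{\|G\|,\|G'\|\}.
\end{equation}

Fix an auxiliary Euclidean structure on $V$. Let $\cK$ be the compact set of symmetric non-negative $a\in V^{\otimes2}$ with $\tr a\leqslant1$. We call $X$ \emph{regular} if $\rd X=a_t^{1/2}\rd W_t+b_t\,\rd t$, where $W$ is a standard Brownian motion and $a_t\in\cK$ and $|b_t|\leqslant1$ are progressively measurable.

\begin{lemma}[Moments and stability]\label{lemma:stability}
Let $X$ be regular, let $a\in\cK$, and put $G=S(X)_{0,R}$ and $G'=S(a^{1/2}W)_{0,R}$. Then $\E\|\delta_2G\|^4\leqslant C\re^{CR}$, and for every non-zero $F\in\cA$,
\begin{equation*}
\E\,|g(F,G)-g(F,G')|\leqslant C_R\Bigl(\E\int_0^R\bigl(|a_t-a|+|b_t|\bigr)\,\rd t\Bigr)^{1/4}.
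\end{equation*}
The constants do not depend on $X$, $a$ or $F$.
\end{lemma}
\begin{proof}
Consider the Hilbert norm $(\sum\mu^{2n}|F_n|^2)^{1/2}$ built from the Hilbert--Schmidt norms. For large $\mu$ it dominates $\|\delta_2F\|$ up to a constant. Right multiplication by elements of $V$ and $V^{\otimes2}$ is bounded in this norm. Applying It\^o's formula and Gr\"onwall's inequality to the truncations of $\rd S=S\,\rd Z$ gives the moment bound.

The difference $S-S'$ of the two signatures solves the same linear equation with the forcing term
\begin{equation*}
S'\bigl(a_t^{1/2}-a^{1/2}\bigr)\rd W_t+S'\bigl(b_t+\tfrac12(a_t-a)\bigr)\rd t.
\end{equation*}
We have $|a_t^{1/2}-a^{1/2}|^2\leqslant C|a_t-a|$, and all coefficients are bounded. So the Gr\"onwall and Cauchy--Schwarz inequalities bound $\E\|G-G'\|^2$ by $C_R$ times the square root of the expectation in the statement. Now use \eqref{eq:g}.
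\end{proof}

The next lemma converts growth under dilation into a limit for the individual levels.

\begin{lemma}[From growth to tail]\label{lemma:tauber}
Let $\ell(s)=1$ or $\ell(s)=\frac12\log s$. Suppose that a signature $S$ satisfies
\begin{equation*}
\lambda^{-2}\ell(\lambda^2)\log\|\delta_\lambda S\|\to L\in[0,\infty)
\qquad\text{as}\quad\lambda\to\infty.
\end{equation*}
Then $n\ell(n)\|S_n\|^{2/n}\to2\re L$ along those $n$ with $S_n\neq0$. If $L=0$ or $S_1\neq0$, the limit holds along all $n$.
\end{lemma}
\begin{proof}
Write $\Phi(\lambda)=\|\delta_\lambda S\|$. For $L''>L$ take $\lambda^2=n\ell(n)/(2L'')$. For large $n$ we have $\|S_n\|\leqslant\lambda^{-n}\Phi(\lambda)\leqslant\lambda^{-n}\re^{n/2}$, which is the upper bound.

Now let $0<L'<L$ and $0<\theta<1/4$. For $S_n\neq0$ put
\begin{equation*}
u_n\coloneqq\log\|S_n\|+\frac n2\log\frac{n\ell(n)}{2\re L'}.
\end{equation*}
We first show that for large $n$ there is a $k\in[(1-2\theta)n,(1-\theta)n]$ with $u_k\geqslant0$. Set $m=(1-3\theta/2)n$ and $\lambda^2=m\ell(n)/(2L)$, so that $\log\Phi(\mu\lambda)\sim\mu^2m/2$ for each fixed $\mu>0$. For $\mu>1$, the terms of $\Phi(\lambda)$ above and below the stated range sum to at most
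\begin{equation*}
\mu^{-(1-\theta)n}\Phi(\mu\lambda)+\mu^{(1-2\theta)n}\Phi(\lambda/\mu).
\end{equation*}
This is $o(\Phi(\lambda))$ if $\mu$ is close enough to $1$. Hence some $k$ in the range has $\lambda^k\|S_k\|\geqslant\Phi(\lambda)/(2n)$. For this $k$,
\begin{equation*}
k\ell(k)\|S_k\|^{2/k}\geqslant(2L+o(1))\,(k/m)\,\re^{m/k}\geqslant2\re L+o(1),
\end{equation*}
as required.

By \eqref{eq:shuffle} the non-zero levels form an additive semigroup. It therefore contains all large multiples of its greatest common divisor, and all $n$ if $S_1\neq0$. Let $n$ be a large member and choose $k$ as above. Then $j=n-k\in[\theta n,2\theta n]$ is also a member. Since $n\ell(n)$ increases, \eqref{eq:shuffle} gives
\begin{equation*}
u_n\geqslant u_k+u_j-\log\binom nj\geqslant u_j-nH(2\theta),
\end{equation*}
where $H(p)=-p\log p-(1-p)\log(1-p)$. Iterating until the index is bounded, we find $u_n\geqslant-nH(2\theta)/(1-2\theta)-C$. Let $\theta\to0$ and then $L'\to L$.
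\end{proof}

\section{Markers and the Lyapunov exponent}\label{sec:lyapunov}
For a covariance $a$, let $G_R(a)$ be the signature of $a^{1/2}W$ on $[0,R]$. The function $R\mapsto\E\log\|G_R(a)\|$ is non-negative, locally bounded and subadditive.

\begin{definition}[Lyapunov exponent]
We set
\begin{equation*}
\kappa(a)\coloneqq\lim_{R\to\infty}R^{-1}\E\log\|G_R(a)\|=\inf_{R>0}R^{-1}\E\log\|G_R(a)\|.
\end{equation*}
\end{definition}

Brownian scaling gives $\kappa(ca)=c\kappa(a)$ for $c\geqslant0$. Our aim is to show that $\|FG_R(a)\|$ grows at the rate $\kappa(a)$ whatever $F$ may be. A product $FH$ can be much smaller than $\|F\|\,\|H\|$, since different splittings of a level may cancel. A short word placed between the factors marks the splitting point.

\begin{lemma}[Marker words]\label{lemma:marker}
Let $v_1,v_2\in V$ be linearly independent. There is a constant $C$ with the following property. Suppose $F,H\in\cA$ and $\|H_j\|\geqslant\|H\|/N$ for some level $j$. If $2^{r/2}\geqslant2N$, then for some word $w\in\{1,2\}^r$ the tensor $v_w\coloneqq v_{w_1}\cdots v_{w_r}$ satisfies
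\begin{equation*}
\|Fv_wH\|\geqslant\frac{\|F\|\,\|H\|}{2NC^r}.
\end{equation*}
\end{lemma}
\begin{proof}
By the Kadec--Snobar theorem~\cite{KSn}, there is a projection $\Pi$ onto the span of $v_1,v_2$ with $\|\Pi\|\leqslant\sqrt2$. Write $\Pi=\xi_1(\cdot)v_1+\xi_2(\cdot)v_2$, so that $\xi_i(v_k)=\delta_{ik}$. Let $\Gamma_w$ contract the $r$ factors immediately preceding the last $j$ factors with $\xi_{w_1},\ldots,\xi_{w_r}$, and let it annihilate levels below $r+j$. Then $\|\Gamma_w\|\leqslant C^r$ with $C=\max\|\xi_i\|$. Consider
\begin{equation*}
\sum_{w\in\{1,2\}^r}\Gamma_w(F_nv_wH_k).
\end{equation*}
For $k=j$ this equals $2^rF_nH_j$.

For $k\neq j$ it is zero if the level is too low. Otherwise the contracted positions are a non-trivial translate of the inserted positions. Summing over $w_i$ joins the $i$th inserted position to the $i$th contracted position through $\Pi$. These joins form chains and no cycles. Since $\Pi^2=\Pi$, each chain applies $\Pi$ to one factor of $F_nH_k$ and moves that factor to a new position. There are at most $r$ chains, so the sum has norm at most $2^{r/2}\|F_n\|\,\|H_k\|$.

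Summing over $n$ and $k$ we obtain
\begin{equation*}
C^r\sum_w\|Fv_wH\|\geqslant\bigl(2^r\|H_j\|-2^{r/2}\|H\|\bigr)\|F\|\geqslant\frac{2^r}{2N}\|F\|\,\|H\|.
\end{equation*}
There are $2^r$ words, so one of them satisfies the claim.
\end{proof}

Next we replace the marker by a piece of Brownian path. We use the inequality of Carbery and Wright~\cite{CW}. It states that a non-zero polynomial $P$ of degree at most $D$ in Gaussian variables satisfies
\begin{equation}\label{eq:CW}
\Pb\bigl(|P|\leqslant\varepsilon\|P\|_{L^2}\bigr)\leqslant CD\varepsilon^{1/D},
\end{equation}
with an absolute constant $C$. By approximation in $L^2$ it holds for sums of Wiener chaoses of order at most $D$.

\begin{lemma}[Brownian markers]\label{lemma:brownian}
For each $a\in\cK$ we have $\E\,g(F,G_R(a))=\kappa(a)R+o(R)$ as $R\to\infty$, uniformly in $F\neq0$.
\end{lemma}
\begin{proof}
The upper bound follows from \eqref{eq:g}. If $a$ has rank at most one, then $G_R(a)=\exp(a^{1/2}W_R)$ and $\E\log\|G_R(a)\|=O(\sqrt R)$. In that case $\kappa(a)=0$, and \eqref{eq:g} gives both bounds.

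Otherwise write the Brownian motion as $\sum_iv_iW^i$ with $v_1,v_2$ linearly independent. Constants below may depend on $a$ but not on $F$ or $R$. Put $\tau=R^{-K}$, with $K$ to be chosen. Let $G$ and $H$ be the signatures on $[0,\tau]$ and $[\tau,R]$. They are independent.

First, we choose a marker. By Lemma~\ref{lemma:stability}, with probability $1-o(1)$ we have $\|\delta_2H\|\leqslant\re^{C_1R}$. On this event the levels of $H$ above $C_2R$ have total norm at most $1/2\leqslant\|H\|/2$. So Lemma~\ref{lemma:marker} applies with $N$ of order $R$ and a deterministic $r$ of order $\log R$. It gives a word $w$ of length $r$ with $\|Fv_wH\|\geqslant R^{-c}\|F\|\,\|H\|$, where $c$ does not depend on $K$. Fix such an $H$. By the Hahn--Banach theorem there is a linear functional $\varphi$ on $\cA$ with
\begin{equation*}
|\varphi(Y)|\leqslant\frac{\|FYH\|}{\|F\|\,\|H\|}\leqslant\|Y\|\quad\text{for all }Y,
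\qquad\varphi(v_w)\geqslant R^{-c}.
\end{equation*}

Second, we change basis. In \eqref{eq:ito} we have $\rd Z=\sum_iv_i\,\rd W^i+\frac12a\,\rd t$. Integrating out the covariation letters gives the chaos expansion
\begin{align*}
\varphi(G)&=\sum_{k\geqslant0}\sum_{i_1,\ldots,i_k}\int_{0<t_1<\cdots<t_k<\tau}
f_{i_1\cdots i_k}\,\rd W^{i_1}_{t_1}\cdots\rd W^{i_k}_{t_k},\\
f_{i_1\cdots i_k}&=\varphi\bigl(\re^{t_1a/2}v_{i_1}\re^{(t_2-t_1)a/2}\cdots v_{i_k}\re^{(\tau-t_k)a/2}\bigr).
\end{align*}
The $k$th chaos has $L^2$ norm at most $C^{k+1}\tau^{k/2}$. Moreover $|f_w-\varphi(v_w)|\leqslant C^{r+1}\tau$. Since $C^{r+1}$ is polynomial in $R$, we can fix $K\geqslant1$ so that $f_w\geqslant R^{-c}/2$ for large $R$.

Let $P$ be the sum of the chaoses of order at most $4r$. By orthogonality, for large $R$,
\begin{equation*}
\|P\|_{L^2}\geqslant\frac{R^{-c}\tau^{r/2}}{2\sqrt{r!}}\geqslant\tau^r
\qquad\text{and}\qquad
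\|\varphi(G)-P\|_{L^2}\leqslant\tau^{7r/4}.
\end{equation*}
Apply \eqref{eq:CW} with $\varepsilon=2\tau^{r/2}$ to $P$, and Chebyshev's inequality to the remainder. We find that $|\varphi(G)|\geqslant\tau^{3r/2}$ outside an event of probability $O(r\tau^{1/8})=o(1)$.

Third, we take expectations. We have shown that
\begin{equation*}
\Delta\coloneqq\log\|H\|-g(F,GH)
\end{equation*}
is at most $O(\log^2R)$ with probability $1-o(1)$, uniformly in $F$. By \eqref{eq:g} we always have $|\Delta|\leqslant2\log(\|G\|\,\|H\|)$. Splitting $[0,R]$ into intervals of length at most one shows that this bound has $L^2$ norm $O(R)$. Hence $\E\Delta\leqslant o(R)$. Finally $\E\log\|H\|\geqslant\kappa(a)(R-\tau)$.
\end{proof}

\begin{proposition}[Uniform growth]\label{prop:uniform}
The function $\kappa$ is continuous, and $\kappa(a)>0$ if and only if $a$ has rank at least two. Further,
\begin{equation*}
\lim_{R\to\infty}\ \sup_{a\in\cK}\ \sup_{F\neq0}\ \bigl|R^{-1}\E\,g(F,G_R(a))-\kappa(a)\bigr|=0.
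\end{equation*}
\end{proposition}
\begin{proof}
Fix $a\in\cK$ and $\varepsilon>0$. By Lemmas~\ref{lemma:brownian} and~\ref{lemma:stability}, there are an $R_a$ and a neighbourhood of $a$ such that, for all $a'$ in it and all $F$,
\begin{equation*}
\bigl|\E\,g(F,G_{R_a}(a'))-\kappa(a)R_a\bigr|\leqslant2\varepsilon R_a.
\end{equation*}
Split $[0,R]$ into intervals of length $R_a$ and a remainder, and condition successively on the past. This gives
\begin{equation*}
\bigl|\E\,g(F,G_R(a'))-\kappa(a)R\bigr|\leqslant2\varepsilon R+C_{a,\varepsilon}.
\end{equation*}
Taking $F=1$ and $R\to\infty$ shows that $|\kappa(a')-\kappa(a)|\leqslant2\varepsilon$. Thus $\kappa$ is continuous, and uniform convergence follows from the compactness of $\cK$.

We have already seen that $\kappa$ vanishes in rank at most one. In higher rank, choose functionals $\xi_1,\xi_2$ that map $a^{1/2}W$ to independent standard Brownian motions. Put
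\begin{equation*}
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation*}
For small $c>0$, the map $v\mapsto c\sum_i\xi_i(v)\sigma_i$ extends to a bounded homomorphism on $\cA$. Let $y$ be the first row of the image of the signature, and set $m_i=\langle y,y\sigma_i\rangle/|y|^2$. Then $m_1^2+m_2^2=1$. By It\^o's formula $\log|y|$ has drift $c^2\sum_i(1-m_i^2)=c^2$, and its martingale part has bounded coefficients. Hence $\kappa(a)\geqslant c^2$.
\end{proof}

\section{Tail formula for continuous semimartingales}\label{sec:tail}
Write $\rd[X]=a_t\,\rd\nu_t$ for a continuous increasing process $\nu$. Since $\kappa$ is homogeneous, the integral $\int\kappa(\rd[X])\coloneqq\int\kappa(a_t)\,\rd\nu_t$ does not depend on the choice of $\nu$.

\begin{theorem}[Tail formula]\label{thm:tail}
Let $X$ be a continuous semimartingale in $V$, let $T$ be a finite stopping time, and let $S=S(X)_{0,T}$. For any admissible norms, almost surely,
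\begin{equation*}
\lim_{\lambda\to\infty}\frac{\log\|\delta_\lambda S\|}{\lambda^2}
=\lim_{n\to\infty}\bigl((n/2)!\,\|S_n\|\bigr)^{2/n}
=\int_0^T\kappa\bigl(\rd[X]_t\bigr).
\end{equation*}
The second limit is taken along the levels with $S_n\neq0$. It holds along all $n$ if $X_T\neq X_0$ or if the integral is zero.
\end{theorem}
\begin{proof}
We have $((n/2)!)^{2/n}\sim n/(2\re)$. So by Lemma~\ref{lemma:tauber} it suffices to identify the first limit.

Stop $X$ at $T$ and let $D$ be its finite variation part. Change time using the clock $t+\tr[X]_t+\int_0^t|\rd D|$. This alters neither the signature nor the integral. After an extension of the probability space the new process is regular; see~\cite[Theorem~3.4.2]{KS}. It is constant after a finite random time. It is therefore enough to treat a regular process on $[0,m]$ for each integer $m$.

Fix $\varepsilon>0$, and choose $R$ so that the supremum in Proposition~\ref{prop:uniform} is at most $\varepsilon$. Let $N$ run through the perfect squares, and set $\lambda^2=RN/m$ and $t_k=km/N$. For $0\leqslant k<N$ put
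\begin{equation*}
F^{(k)}=S(\lambda X)_{0,t_k},\qquad
g_k=g\bigl(F^{(k)},S(\lambda X)_{t_k,t_{k+1}}\bigr).
\end{equation*}
Then $\log\|\delta_\lambda S\|=\sum_kg_k$. Let $\alpha_k$ be the average of $a_t$ over $[t_{k-1},t_k]$, with $\alpha_0=0$. Let $e_k$ be the average of $|a_t-\alpha_k|$ over $[t_k,t_{k+1}]$. Continuity of translation in $L^1$ shows that, for every path,
\begin{equation}\label{eq:averages}
\frac1N\sum_ke_k\to0
\qquad\text{and}\qquad
\frac mN\sum_k\kappa(\alpha_k)\to\int_0^m\kappa(a_t)\,\rd t.
\end{equation}

Write $\E_k$ for conditional expectation at time $t_k$. For $\lambda\geqslant1$, the process $s\mapsto\lambda X_{t_k+s/\lambda^2}$ on $[0,R]$ is regular, with drift at most $1/\lambda$. Both $F^{(k)}$ and $\alpha_k$ are known at time $t_k$. We may thus apply Lemma~\ref{lemma:stability} and Proposition~\ref{prop:uniform} conditionally, to get
\begin{equation}\label{eq:block}
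\bigl|\E_kg_k-R\kappa(\alpha_k)\bigr|\leqslant\varepsilon R+C_R\bigl(\E_ke_k+\lambda^{-1}\bigr)^{1/4}.
\end{equation}

The variables $g_k$ and $e_k$ have uniformly bounded second moments. So the averages of the martingale differences $g_k-\E_kg_k$ and $e_k-\E_ke_k$ have variance $O(1/N)$. This is summable over the squares, and both averages tend to zero almost surely. Combining this with \eqref{eq:averages}, \eqref{eq:block} and Jensen's inequality gives
\begin{equation*}
\limsup\Bigl|\lambda^{-2}\log\|\delta_\lambda S\|-\int_0^m\kappa(a_t)\,\rd t\Bigr|\leqslant\varepsilon m
\end{equation*}
along our sequence of $\lambda$. The ratio of consecutive values of $\lambda$ tends to one, and $\|\delta_\lambda S\|$ increases with $\lambda$. The bound therefore holds as $\lambda\to\infty$ through all real values. Let $\varepsilon\to0$.
\end{proof}

\begin{example}
For standard Brownian motion the limit exists along all $n$, and $\kappa_d$ is the value of $\kappa$ at the identity. For a solution of $\rd X=\sigma(X)\,\rd W+b(X)\,\rd t$ the limit is $\int_0^T\kappa(\sigma\sigma^{\mathsf T}(X_t))\,\rd t$.
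\end{example}

\begin{remark}
The limit is not a function of $[X]_T$ alone. A planar process that runs a Brownian motion in the first coordinate for unit time, and then one in the second, has limit zero. It has the same total covariation as planar Brownian motion on $[0,1]$, whose limit is positive.
\end{remark}

\section{Brownian constant in high dimension}\label{sec:constant}
In this section $V=\R^d$ is Euclidean, $B$ is a standard Brownian motion in $V$, and all constants are independent of $d$.

On $V^{\otimes2}$ the projective norm is the trace norm. We begin with the L\'evy area $A$, the antisymmetric part of the second level of $S(B)_{0,h}$. Expand its kernel $\frac12\operatorname{sgn}(t-s)$ in the sines and cosines of frequencies $(2j-1)\pi/h$. This gives the classical series
\begin{equation}\label{eq:area}
A=h\sum_{j\geqslant1}\frac{\zeta_j\zeta_j'-\zeta_j'\zeta_j}{(2j-1)\pi},
\end{equation}
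where the $\zeta_j,\zeta_j'$ are independent standard Gaussian vectors in $V$.

\begin{lemma}[L\'evy area adds to the projective norm]\label{lemma:area}
Let $h=\eta/(d\log d)$ with $\eta>0$ fixed. In the projective norm, as $d\to\infty$, we have $\E\|A\|\to\eta/\pi$ and
\begin{equation*}
\E\|F(1+A)\|\to1+\eta/\pi,
\end{equation*}
uniformly over $F\in\cA$ with $\|F\|=1$.
\end{lemma}
\begin{proof}
Bound the terms of \eqref{eq:area} with $j\leqslant d$ by the triangle inequality. Bound the norm of the remaining sum by $\sqrt d$ times its Hilbert--Schmidt norm. This gives
\begin{equation*}
\E\|A\|\leqslant hd\log d/\pi+O(hd)=\eta/\pi+o(1).
\end{equation*}
Both upper bounds follow. It remains to bound $\E\|F(1+A)\|$ from below, since $F=1$ then covers $\E\|A\|$.

Let $k=\lfloor d/\log d\rfloor$, and let $A'$ be the sum of the first $k$ terms of \eqref{eq:area}. Let $\Xi$ be the $d\times2k$ matrix of the vectors that occur in $A'$. Its least singular value has mean at least $\sqrt d-\sqrt{2k}$; see~\cite[Theorem~II.13]{DS}. Hence
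\begin{equation*}
\E\|A'\|\geqslant h\bigl(\sqrt d-\sqrt{2k}\bigr)^2\sum_{j\leqslant k}\frac2{(2j-1)\pi}=\eta/\pi+o(1).
\end{equation*}
Let $P$ be the orthogonal projection onto the range of $\Xi$, and put $Q=1-P$. Let $U$ be the polar part of $A'$, regarded as a bilinear form. It is antisymmetric, with $|U(z,z')|\leqslant|Pz|\,|Pz'|$ and $U(A')=\|A'\|$. As $A-A'$ is centred and independent of $\Xi$, we have $\E\,U(A)=\E\|A'\|$.

Choose $n$-linear forms $\phi_n$ of norm one with $\phi_n(F_n)=\|F_n\|$. Put $\psi_n=\phi_n$ for $n<2$, and for $n\geqslant2$ define
\begin{align*}
\psi_n(z_1,\ldots,z_n)\coloneqq{}&\phi_n(z_1,\ldots,z_{n-2},Qz_{n-1},Qz_n)\\
&+\phi_{n-2}(z_1,\ldots,z_{n-2})\,U(z_{n-1},z_n).
\end{align*}
This form has norm at most one, because $|Qz|\,|Qz'|+|Pz|\,|Pz'|\leqslant|z|\,|z'|$.

We evaluate $\psi_n$ on $F_n+F_{n-2}A$ and take expectations. The means of $U$ and of $QAQ$ are antisymmetric and orthogonally invariant, so they are zero. The two cross terms therefore vanish. For unit vectors $z,z'$ we have $\E\,Pz=(2k/d)z$ and $\E\,|Pz|\,|Pz'|\leqslant2k/d$. So $\E[Q\otimes Q]$ differs from the identity by at most $6k/d$ as an operator for the projective norm. Thus
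\begin{equation*}
\E\|F_n+F_{n-2}A\|\geqslant(1-6k/d)\|F_n\|+\|F_{n-2}\|\,\E\|A'\|.
\end{equation*}
Summing over $n$ completes the proof.
\end{proof}

\begin{theorem}[Brownian constant]\label{thm:constant}
In the Euclidean projective norm,
\begin{equation*}
\kappa_d\sim\frac{d\log d}{\pi}\qquad\text{as}\quad d\to\infty.
\end{equation*}
In the Hilbert--Schmidt norm, $|\kappa_d-d/2|\leqslant1+\frac12\sqrt d$ for every $d$.
\end{theorem}
\begin{proof}
First, consider the projective norm. Let $\Lambda$ be the homogeneous $2/5$-H\"older norm of the first two levels of the signature of $B/\sqrt{d\log d}$ on $[0,1]$. By Lemma~\ref{lemma:area} and scaling, level $i=1,2$ on $[s,t]$ has mean norm at most $C|t-s|^{i/2}$. All moments of a Banach space valued chaos of order at most two are comparable, with constants independent of the space~\cite[Section~3.2]{LT}. The Kolmogorov criterion for rough paths~\cite[Theorem~3.1]{FH} therefore gives $\E\Lambda^3\leqslant C$.

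Let $h=\eta/(d\log d)$ with $\eta\leqslant1$, and let $G=S(B)_{0,h}$. By scaling we may realize $G$ as the dilation by $\sqrt\eta$ of the signature just considered. Put $z=\sqrt\eta\,\Lambda$. Lyons' extension theorem~\cite[Theorem~2.2.1]{L}, whose constants depend only on the H\"older exponent, gives
\begin{equation*}
\|G_n\|\leqslant\frac{(Cz)^n}{(2n/5)!}.
\end{equation*}
Recall that $G_2=A+\frac12G_1G_1$. We claim that for $\|F\|=1$,
\begin{equation*}
\bigl|g(F,G)-\|F(1+A)\|+1\bigr|\leqslant C\bigl(\|G_1\|+z^3\bigr).
\end{equation*}
If $z$ is below a small absolute constant, this follows from $\|G-1-A\|\leqslant C(\|G_1\|+z^3)$, the bound $\|A\|\leqslant Cz^2$ and Taylor expansion of the logarithm. Otherwise it follows from \eqref{eq:g}, since then $\log\|G\|\leqslant Cz^{5/2}$.

Now $\E\|G_1\|\leqslant\sqrt{dh}\to0$. By Lemma~\ref{lemma:area}, uniformly in $F$,
\begin{equation*}
\E\,g(F,G)=\eta/\pi+O(\eta^{3/2})+o(1).
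\end{equation*}
Summing over consecutive intervals of length $h$ shows that $\kappa_dh$ satisfies the same estimate. Let $d\to\infty$ and then $\eta\to0$.

Second, consider the Hilbert--Schmidt norm, and put $|F|^2=\sum\|F_n\|^2$. For each $\mu>1$ we have $|F|\leqslant\|F\|\leqslant C_\mu|\delta_\mu F|$. By scaling, and letting $\mu\to1$, we may compute $\kappa_d$ with $|\cdot|$ in place of $\|\cdot\|$. Let $u=S/|S|$, and let $e_1,\ldots,e_d$ be the standard basis. By \eqref{eq:ito} and It\^o's formula, $\log|S|$ has a martingale part with bounded coefficients, and drift
\begin{equation*}
\frac d2+\frac12\Bigl\langle u,u\sum_ie_ie_i\Bigr\rangle-\sum_i\langle u,ue_i\rangle^2.
\end{equation*}
The middle term has modulus at most $\frac12\sqrt d$. The vectors $ue_i$ are orthonormal, so the last sum is at most one.
\end{proof}

\section{Scalar semimartingales with a clock}\label{sec:scalar}
Now let $X$ be a real continuous semimartingale. By a \emph{clock} we mean a continuous adapted non-decreasing process $Y$ with $Y_0=0$ and $\rd[X]\leqslant C\,\rd Y$ on $[0,T]$, for some finite random $C$. The process $[X]$ is always a clock, and this choice gives the alphabet of~\cite{EMPW} for one driving process. Time itself is a clock when the volatility is bounded.

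The covariation of the pair $(X,Y)$ has rank at most one, so the limit in Theorem~\ref{thm:tail} is zero. To find the correct scale we use the truncated variation
\begin{equation*}
\TV^c(X)\coloneqq\sup_{0\leqslant s_0<\cdots<s_j\leqslant T}\ \sum_{i=1}^j\bigl(|X_{s_i}-X_{s_{i-1}}|-c\bigr)_+.
\end{equation*}
\L ochowski and Mi\l o\'s~\cite{LM} proved that for every continuous semimartingale, almost surely,
\begin{equation}\label{eq:TV}
c\,\TV^c(X)\to[X]_T\qquad\text{as}\quad c\to0.
\end{equation}

\begin{lemma}[Contiguous increments]\label{lemma:contiguous}
Suppose $M$ is a continuous real function with $c<\TV^c(M)<\infty$. Then there are times $s_0<\cdots<s_j$ whose increments $\Delta_i=|M_{s_{i+1}}-M_{s_i}|$ are all at least $c$ and satisfy $\sum_i(\Delta_i-c)\geqslant\TV^c(M)-c$.
\end{lemma}
\begin{proof}
Take non-overlapping intervals, each with increment of modulus greater than $c$, that attain the supremum to within $c$. We remove the gaps between them one at a time. If the increment over a gap has modulus at least $c$, add the gap as a new interval. If it is smaller, and is zero or has the sign of a neighbouring increment, attach the gap to that neighbour. Otherwise the two neighbours have the same sign, and we merge all three intervals. No step decreases the sum or produces an increment of modulus less than $c$.
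\end{proof}

\begin{theorem}[Quadratic variation from the tail]\label{thm:scalar}
Let $X$ be a real continuous semimartingale with a clock $Y$. Let $S$ be the signature on $[0,T]$ of $(X,Y)$ in the Euclidean plane. For any admissible norms, almost surely,
\begin{equation*}
\lim_{n\to\infty}n\log n\,\|S_n\|^{2/n}=4\re\,[X]_T.
\end{equation*}
\end{theorem}
\begin{proof}
If $[X]_T>0$ then $Y_T>0$, and so $S_1\neq0$. By Lemma~\ref{lemma:tauber} it therefore suffices to prove that
\begin{equation}\label{eq:scalargrowth}
\lambda^{-2}\log\lambda\,\log\|\delta_\lambda S\|\to[X]_T.
\end{equation}
Let $x,y$ be the standard basis. The Stratonovich product rule shows that $S_{0,t}\,\re^{-(X_t-X_0)x}$ solves a linear equation driven by $Y$ alone. Solving it, we find that the coefficient in $S$ of the word $x^{k_0}yx^{k_1}y\cdots yx^{k_j}$ is
\begin{equation}\label{eq:word}
\int_{0<t_1<\cdots<t_j<T}\ \prod_{i=0}^j\frac{(X_{t_{i+1}}-X_{t_i})^{k_i}}{k_i!}\,\rd Y_{t_1}\cdots\rd Y_{t_j},
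\end{equation}
where $t_0=0$ and $t_{j+1}=T$. In what follows $c=\gamma\log\lambda/\lambda$ for a constant $\gamma>0$.

First, we prove the upper bound. We have $\sum_i|X_{t_{i+1}}-X_{t_i}|\leqslant\TV^c(X)+(j+1)c$. Summing the moduli of the coefficients \eqref{eq:word} gives
\begin{equation*}
\|\delta_\lambda S\|\leqslant\sum_{j\geqslant0}\frac{(\lambda Y_T)^j}{j!}\,\re^{\lambda\TV^c(X)}\lambda^{\gamma(j+1)}
=\lambda^\gamma\exp\bigl(\lambda\TV^c(X)+\lambda^{1+\gamma}Y_T\bigr).
\end{equation*}
For $\gamma<1$, \eqref{eq:TV} shows that the upper limit in \eqref{eq:scalargrowth} is at most $[X]_T/\gamma$. Let $\gamma\uparrow1$.

Second, we prove the lower bound when $[X]_T>0$, by exhibiting one word with a large coefficient. Write $X=M+D$ with $M$ a local martingale and $D$ of finite variation. Fix $\varepsilon\in(0,1)$, $\beta>2$ and $\gamma>(\beta-1)/(1-\varepsilon)$. For large $\lambda$, take the times $s_0,\ldots,s_j$ that Lemma~\ref{lemma:contiguous} provides for $M$.

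The process $M$ is a Brownian motion run with the clock $[X]$. Hence $|M_t-M_s|\leqslant C_\alpha|Y_t-Y_s|^\alpha$ on $[0,T]$ for every $\alpha<1/2$. Take $\alpha>1/\beta$. For large $\lambda$, it follows that $M$ stays within $1/\lambda$ of $M_{s_i}$ as long as $Y$ stays within $\lambda^{-\beta}$ of $Y_{s_i}$. Since $\Delta_i\geqslant c>1/\lambda$, the intervals
\begin{equation*}
T_i\coloneqq\{t\colon Y_{s_i}<Y_t<Y_{s_i}+\lambda^{-\beta}\},\qquad1\leqslant i\leqslant j-1,
\end{equation*}
lie in $(s_i,s_{i+1})$, and each has $\rd Y$-measure $\lambda^{-\beta}$.

For $1\leqslant i\leqslant j-2$, let $D_i$ be the variation of $D$ on $[s_i,s_{i+2}]$. If $t_i\in T_i$ and $t_{i+1}\in T_{i+1}$, then
\begin{equation*}
\lambda|X_{t_{i+1}}-X_{t_i}|\geqslant u_i\coloneqq(\lambda\Delta_i-2-\lambda D_i)_+.
\end{equation*}
By Stirling's formula there is an even $k_i\geqslant0$ with $u_i^{k_i}/k_i!\geqslant\re^{(1-\varepsilon)u_i-C_\varepsilon}$. Consider the word $w=yx^{k_1}y\cdots x^{k_{j-2}}y$. All its powers of $x$ are even, so the integrand in \eqref{eq:word} is non-negative. We may thus restrict the integral to $T_1\times\cdots\times T_{j-1}$.

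The coefficient of $w$ is at most $\|S_{|w|}\|$, since the coordinate functionals have norm one. The quantities $\Delta_0$, $\Delta_{j-1}$ and $\sum D_i$ are bounded independently of $\lambda$. For large $\lambda$ we deduce
\begin{align*}
\log\|\delta_\lambda S\|
&\geqslant(1-\varepsilon)\lambda\sum_{i=0}^{j-1}\Delta_i-j\bigl((\beta-1)\log\lambda+C_\varepsilon+2\bigr)-O(\lambda)\\
&\geqslant(1-\varepsilon)\lambda\sum_{i=0}^{j-1}(\Delta_i-c)-O(\lambda)\\
&\geqslant(1-\varepsilon)\lambda\,\TV^c(M)-O(\lambda).
\end{align*}
By \eqref{eq:TV} the lower limit in \eqref{eq:scalargrowth} is at least $(1-\varepsilon)[X]_T/\gamma$. Let $\varepsilon\downarrow0$, $\beta\downarrow2$ and $\gamma\downarrow1$.
\end{proof}

\begin{example}
For a real Brownian motion $W$, the signature of $(W_t,t)$ on $[0,T]$ satisfies $n\log n\,\|S_n\|^{2/n}\to4\re T$ almost surely.
\end{example}

\section{Concluding remarks}\label{sec:conclu}
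The tail of a semimartingale signature is an additive functional of the quadratic covariation, and the drift plays no part in it. Two features have no analogue for a straight line segment. In rank at least two the constant depends on the tensor norm, and in high dimension the factor $\log d$ comes from the trace norm of the L\'evy area. In rank one, the proof of Theorem~\ref{thm:scalar} shows that each reversal of direction is paid for with one clock letter. This produces the logarithmic correction, and a constant common to all admissible norms.

Two questions remain. One is the exact value of $\kappa(a)$ for a given covariance of rank at least two. The other is whether Theorem~\ref{thm:tail} has an analogue for fractional Brownian motion. Lemma~\ref{lemma:marker} is deterministic and is still available there, but Lemma~\ref{lemma:brownian} uses the independence of increments.

\end{document}
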